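# Graded limits of Hernandez–Leclerc modules and minimal affinizations in all simply-laced types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be of type $A$, $D$ or $E$. We determine the graded limit of every simple module in the Hernandez–Leclerc category $\mathcal C_\xi$, for every height function $\xi$. We give defining relations and a fermionic formula for the graded character. The limit of a prime module is a generalized Demazure module, and every other limit is a fusion product of these. We also determine the graded limits of all regular minimal affinizations. This proves Moura's conjecture in types $E_6$, $E_7$ and $E_8$.

## 1. Introduction

### Notation

Let $\mathfrak g$ be a simply-laced simple Lie algebra with nodes $I$, positive roots $R^+$, weight lattice $P$ and dominant weights $P^+$. Normalize $(\alpha,\alpha)=2$, and put $\lambda_i=(\lambda,\alpha_i)$ and $[x]_+=\max(x,0)$. The root vectors are $e_\alpha,f_\alpha$, and $xt^n$ means $x\otimes t^n$.

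The local Weyl module $W(\lambda)$ is generated by a vector $v=v_\lambda$ of weight $\lambda$, subject to being killed by $\mathfrak n^+[t]$, $t\mathfrak h[t]$ and the $f_i^{\lambda_i+1}$. For $r:R^+\to\mathbb Z_{\ge0}$ and $\Lambda,\mu^s\in P^+$ put

$$V(\Lambda,r)=W(\Lambda)/\langle f_\alpha t^{r_\alpha}v:\alpha\in R^+\rangle,$$

$$D(\mu^1,\dots,\mu^\ell)=U(\mathfrak g[t])(v_{\mu^1}\otimes\dots\otimes v_{\mu^\ell})\subset W(\mu^1)\otimes\dots\otimes W(\mu^\ell).$$

As in [CDM], the modules $D$ are called generalized Demazure modules. For a graded module $M$ set $\operatorname{ch}_uM=\sum\dim M_\kappa[d]\,u^{-d}e^\kappa$, where $d$ is the degree in $t$.

Let $L(m)$ be the simple $U_q(L\mathfrak g)$-module with highest monomial $m$ in the variables $Y_{i,p}=Y_{i,q^p}$. Its *graded limit* $\overline{L(m)}$ is the specialization at $q=1$ of the lattice generated by the highest vector, pulled back by $t\mapsto t-1$.

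A *height function* is a map $\xi:I\to\mathbb Z$ with $|\xi_i-\xi_j|=1$ for adjacent nodes $i\sim j$. It defines a quiver $\Gamma$ whose arrows point downwards. Write $\langle\ ,\ \rangle$ for its Euler form, and put

$$Y_\xi^\lambda=\prod_iY_{i,\xi_i}^{\lambda_i},\qquad L_\xi(\lambda,\mu)=L(Y_{\xi+2}^\lambda Y_\xi^\mu).$$

The $L_\xi(\lambda,\mu)$ with $\lambda,\mu\in P^+$ are the simple objects of the category $\mathcal C_\xi$ of [HL1, HL2].

### Previous results

In type $A$, the graded limits of the prime objects of $\mathcal C_\xi$ are level two Demazure modules [BCM, BC]. Their graded decompositions are studied in [BK]. In type $D$, Chari, Davis and Moruzzi [CDM] treated the primes attached to roots with all coefficients at most one, and left the others open. I know of no solution for the remaining primes in type $D$, or for type $E$.

Moura [M] conjectured a presentation and a tensor product realization for graded limits of minimal affinizations. Naoi settled the classical types, with regular highest weight in type $D$ [N2, N3]. Li and Naoi settled $G_2$ [LN]. In type $E$, beyond Kirillov–Reshetikhin modules, Moura and Pereira [MP] treated certain weights of $E_6$ that vanish at the trivalent node.

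### Results

A *particle* is a pair $p=(\alpha,k)$, where either $k=1$ and $\alpha\in R^+$, or $k\ge2$ and $\alpha$ is simple. Its weight is $k\alpha$. We call it *short* if $k=1$ and *long* otherwise. Define

$$B((\alpha,k),(\beta,l))=\begin{cases}[\langle\alpha,\beta\rangle]_++[\langle\beta,\alpha\rangle]_+&\text{if }k=l=1,\\ \min(k,l)\,(\alpha,\beta)&\text{otherwise.}\end{cases}$$

A *configuration* $\mathbf m=(m_p)$ is a finite multiset of particles. For an integer-valued function $r$ on particles put

$$S(r)=\sum_{\mathbf m}\frac{u^{\frac12B(\mathbf m,\mathbf m)-\sum_p r_pm_p}}{\prod_p(u;u)_{m_p}}\;e^{-\operatorname{wt}\mathbf m}.$$

When a pair $(\Lambda,r)$ is given, we extend $r$ from $R^+$ to all particles by $r_{(\alpha_i,k)}=\Lambda_i$ for $k\ge2$.

**Theorem A.** *Let $L=L_\xi(\lambda,\mu)$ be any simple object of $\mathcal C_\xi$, with prime factorization $\bigotimes_sL_\xi(\lambda^s,\mu^s)$. Put*

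$$\Lambda=\lambda+\mu,\qquad r_\alpha=\sum_s\max\{(\lambda^s,\alpha),(\mu^s,\alpha)\}.$$

1. *$\overline L\cong V(\Lambda,r)$.*
2. *If $L$ is prime, then $\overline L\cong D(\lambda,\mu)$.*
3. *$\overline L$ is the fusion product of the $D(\lambda^s,\mu^s)$, for every choice of distinct parameters.*
4. *$\displaystyle\operatorname{ch}_u\overline L=e^\Lambda\,S(r)\prod_{\alpha\in R^+}\prod_{n\ge1}(1-u^ne^{-\alpha})$.*

Part 3 proves, for these modules, the independence of parameters conjectured by Feigin and Loktev [FL].

For the second theorem, fix $\lambda\in P^+$ and a leaf $o$ of the Dynkin diagram. Let $\xi_i$ be the distance from $o$ to $i$. Let $c_i=\sum\lambda_j$, summed over the nodes $j\ne i$ on the path from $o$ to $i$. Put

$$\lambda^s=\sum_{i:\ c_i\le s<c_i+\lambda_i}\omega_i,\qquad m^\pm=\prod_{s\ge0}Y^{\lambda^s}_{\pm(\xi+2s)}.$$

Let $J_1,J_2$ be the paths from $o$ to the other leaves, with $J_1=J_2=I$ in type $A$. Put $\theta_e=\sum_{j\in J_e}\alpha_j$ and $\sigma=\sum_{j\in I}\alpha_j$.

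The weight $\lambda$ is *regular* if its support lies in a path or contains the trivalent node. By [CP1], every minimal affinization of a regular $\lambda$ is one of the $L(m^\pm)$, up to a spectral shift.

**Theorem B.** *For every $\lambda\in P^+$ and every leaf $o$:*

1. *$\overline{L(m^\pm)}\cong W(\lambda)/\langle f_{\theta_1}t\,v,\ f_{\theta_2}t\,v\rangle\cong D(\lambda^0,\lambda^1,\dots)$.*
2. *$W(\lambda)/\langle f_\sigma t\,v\rangle\cong D(\omega_1,\dots,\omega_1,\omega_2,\dots)$, where $\omega_i$ occurs $\lambda_i$ times.*

*The graded characters are given by the Demazure operator formula (7).*

By part 1 for multiples of fundamental weights, the right side of part 2 is Moura's module $T(\lambda)$. This is the submodule generated by the top vector in a tensor product of Kirillov–Reshetikhin limits. His module $M(\lambda)$ lies between the two sides of part 2. So $M(\lambda)\cong T(\lambda)$ for all $\lambda$, and this module is the graded limit of the minimal affinization when the support of $\lambda$ lies in a path. This is Moura's conjecture.

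We do not treat non-simply-laced types or irregular minimal affinizations. The presentation of $D(\lambda,\mu)$ suggested in [CDM] for arbitrary pairs is proved here only for the split pairs of Section 2.

Both proofs follow Moura's strategy of placing $\overline L$ between a module given by relations and a module $D$. Section 3 combines the functional method of [FS, G, AK] with the orbit stratification of Dynkin quivers, as in [R]. Level one identities indexed by positive roots appear in [LM]. Section 5 uses a codimension estimate on an affine Bott–Samelson variety.

## 2. Preliminaries

We use the following known results.

**(F1)** [CP2, M] If $L$ is simple of highest weight $\Lambda$, then $\overline L$ is a quotient of $W(\Lambda)$ and has the character of $L$. An embedding $L\to\bigotimes L_s$ preserving highest vectors induces a map $\overline L\to\bigotimes\overline{L_s}$ preserving highest vectors.

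**(F2)** [FoL, N1] Let $\mathbb V=\bigoplus_{\mu\in P}S(t^{-1}\mathfrak h[t^{-1}])|\mu\rangle$ be the Frenkel–Kac realization of the sum of the level one integrable irreducible $\widehat{\mathfrak g}$-modules. For $\lambda\in P^+$ we have $W(\lambda)\cong U(\mathfrak g[t])|\lambda\rangle$, and this module has dimension $\prod_i(\dim L(Y_{i,0}))^{\lambda_i}$.

**(F3)** [HL1, HL2, Nak, KQ]; see also [F, §2.5]. The truncated $q$-character identifies the Grothendieck ring of $\mathcal C_\xi$ with a cluster algebra of the finite type of $\Gamma$. The simple objects are the cluster monomials. The initial seed has variables $Y_{j,\xi_j+2}$, frozen variables $Y_{j,\xi_j}Y_{j,\xi_j+2}$, and $\hat y_j=A_{j,\xi_j+1}^{-1}$, where

$$A_{j,s}=Y_{j,s-1}Y_{j,s+1}\prod_{i\sim j}Y_{i,s}^{-1}.$$

In particular, $\bigotimes_iL(Y_{i,\xi_i})^{\otimes\lambda_i}$ is simple for every height function $\xi$.

**(F4)** [C, K] Order a tensor product of modules $L(Y_{i,p})$ monotonically in $p$, in the direction dictated by the coproduct. Then its top vector generates a simple submodule.

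**Lemma 1.** *If $m=\prod_sY_{\xi+2s}^{\mu^s}$ with $\mu^s\in P^+$, then $\overline{L(m)}$ surjects onto $D((\mu^s)_s)$.*

*Proof.* Embed $L(m)$ as in (F4), and sort the factors by $s$ instead of $p$. This only exchanges pairs $(i,p),(j,p')$ with $0\le p'-p<\xi_j-\xi_i$. Such a pair lies on a common height function, so the two factors commute by (F3). Thus $L(m)$ embeds in $\bigotimes_sL(Y_{\xi+2s}^{\mu^s})$. By (F1)–(F3), the factors have graded limits $W(\mu^s)$. Now apply (F1). ∎

Fix a reduced word $w_0=s_{i_1}\cdots s_{i_N}$ adapted to $\Gamma$. Set $\xi^0=\xi$. Then $i_k$ is a local minimum of $\xi^{k-1}$, and we obtain $\xi^k$ by adding $2$ at $i_k$. Let $\Gamma^k$ be the quiver of $\xi^k$, and put

$$w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k}.$$

From now on $w_0$ denotes the empty product. The map $w_k^{-1}$ carries the Euler form of $\Gamma$ to that of $\Gamma^k$. The positive roots that it makes negative are $\beta_1,\dots,\beta_k$.

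Call a pair $(\lambda,\mu)\in P^+\times P^+$ *split* if $\lambda-\mu\in w_kP^+$ for some $k$.

## 3. The fermionic formula

### 3.1. A lemma on symmetric polynomials

For $\alpha,\beta\in R^+$ put

$$E(\alpha,\beta)=[-\langle\alpha,\beta\rangle]_++[-\langle\beta,\alpha\rangle]_+.$$

On short particles we have $B(\alpha,\beta)=(\alpha,\beta)+E(\alpha,\beta)$.

For $\eta=\sum n_i\alpha_i$, let $\mathcal R_\eta$ be the ring of polynomials in $n_i$ variables of each colour $i$, symmetric in each colour. Let $\kappa=(\delta_1,\dots,\delta_n)$ be a partition of $\eta$ into positive roots. For $g\in\mathcal R_\eta$, define $g|_\kappa\in\mathbb C[z_1,\dots,z_n]^{S_\kappa}$ by setting $(\omega_i,\delta_a)$ variables of colour $i$ equal to $z_a$. Here $S_\kappa$ permutes equal roots.

**Lemma 2.** *The partitions of $\eta$ can be ordered so that, for every $\kappa$,*

$$\{g|_\kappa:\ g|_{\kappa'}=0\text{ for all }\kappa'<\kappa\}=\prod_{a<b}(z_a-z_b)^{E(\delta_a,\delta_b)}\;\mathbb C[z]^{S_\kappa}.$$

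*Proof.* The ring $\mathcal R_\eta$ is the $\prod GL_{n_i}$-equivariant cohomology of the space of representations of $\Gamma$ of dimension $\eta$. The orbits are indexed by the partitions $\kappa$. The orbit of $M=\bigoplus M_{\delta_a}$ has equivariant cohomology $\mathbb C[z]^{S_\kappa}$, and the restriction map is $g\mapsto g|_\kappa$.

The normal space to this orbit is $\operatorname{Ext}^1(M,M)$. Since $\dim\operatorname{Ext}^1(M_\alpha,M_\beta)=[-\langle\alpha,\beta\rangle]_+$, its Euler class is the displayed product, up to sign.

Order the orbits so that initial segments have open union. All cohomology is even, so the Gysin sequences break into short exact sequences. The Euler classes are not zero divisors. Hence, by induction, a class on an initial union is determined by its restrictions to the orbits, and it extends to the whole space. The Gysin sequence at $\kappa$ now gives the claim. ∎

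### 3.2. The upper bound

For a graded quotient $M$ of $W(\Lambda)$, put $\widehat M=U(\mathfrak n^-[t^{\pm1}])\otimes_{U(\mathfrak n^-[t])}M$. By the PBW theorem,

$$\operatorname{ch}_u\widehat M=\operatorname{ch}_uM\cdot\prod_{\alpha\in R^+,\,n\ge1}(1-u^ne^{-\alpha})^{-1}.\tag{1}$$

Let $f_\alpha(z)=\sum_{n\in\mathbb Z}f_\alpha t^n\,z^{-n-1}$. List a configuration $\mathbf m$ of weight $\beta$ as $p_a=(\delta_a,k_a)$, $1\le a\le n$, with equal particles consecutive. For $\varphi$ in the graded dual of $\widehat M_{\Lambda-\beta}$, put

$$F_{\varphi,\mathbf m}=\varphi\big(f_{\delta_1}(z_1)^{k_1}\cdots f_{\delta_n}(z_n)^{k_n}v\big).$$

We have $[f_\alpha(z),f_{\alpha'}(w)]=\delta(z,w)[f_\alpha,f_{\alpha'}](w)$, where $\delta(z,w)$ is the formal delta function. So $F_{\varphi,\mathbf m}$ is the expansion of a rational function that does not depend on the order of the factors. Define

$$\mathcal H_{\mathbf m}=\prod_{a<b}(z_a-z_b)^{B(p_a,p_b)}\prod_az_a^{-r_{p_a}}\;\mathbb C[z]^{S_{\mathbf m}}.$$

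The $u$-degree of a homogeneous $\varphi$ is $\deg F_{\varphi,\mathbf m}+\sum k_a$. Since $B(p_a,p_a)=2k_a$, the Hilbert series of $\mathcal H_{\mathbf m}$ in this grading is the term of $S(r)$ indexed by $\mathbf m$.

**Proposition 3.** *For $M=V(\Lambda,r)$ we have $\operatorname{ch}_u\widehat M\le e^\Lambda S(r)$ coefficientwise.*

*Proof.* **Poles at zero.** The pole of $F_{\varphi,\mathbf m}$ at $z_a=0$ has order at most $r_{p_a}$. To see this, move the $a$-th factor next to $v$. For a short particle, the bound is a defining relation. For a long particle, use Garland's relation in $W(\Lambda)$ [CP2]:

$$\sum_{n_1+\dots+n_j=s,\ n_b\ge0}f_it^{n_1}\cdots f_it^{n_j}v=0\qquad(s+j>\Lambda_i).$$

It shows that $z^{\Lambda_i}f_i(z)^kv$ is regular for every $k$.

**Simple roots.** Put

$$\Delta_{\mathbf m}=\prod_{a<b}(z_a-z_b)^{\min(k_a,k_b)(\delta_a,\delta_b)}.$$

A configuration $\pi$ involving only simple roots is an $I$-tuple of partitions. Order these tuples lexicographically. Suppose that $F_{\varphi,\pi'}=0$ for all $\pi'>\pi$. We claim that $g=F_{\varphi,\pi}/\Delta_\pi$ is a Laurent polynomial.

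Consider particles $(\alpha_i,k)$ at $z$ and $(\alpha_j,l)$ at $w$, with $k\ge l$. Replace $f_j(w)^l$ by $f_j(w_1)\cdots f_j(w_l)$.

- If $i\sim j$, then $[f_i,f_j]$ commutes with $f_i$ and $f_j$. So the pole at each $z=w_b$ is at most simple.
- If $i=j$, the function vanishes at $w_b=z$, because replacing the parts $(k,l)$ by $(k+1,1^{l-1})$ increases $\pi$. A symmetric function of $k+1$ variables that vanishes on the small diagonal has vanishing first derivatives there. So the zero at $w_b=z$ is at least double.
- In the remaining case there is no pole.

Setting all $w_b=w$ proves the claim.

**Arbitrary roots.** Let $\eta$ be the total weight of the short particles of $\pi$. Replace them by a partition $\kappa$ of $\eta$ into roots, and call the result $\mathbf m=(\pi,\kappa)$. Every configuration arises in this way exactly once.

Each positive root is built from a simple root by repeatedly adding a simple root whose inner product with the partial sum is $-1$. Taking the corresponding iterated residues gives

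$$F_{\varphi,\mathbf m}=c\,\Delta_{\mathbf m}\,g|_\kappa,\qquad c\ne0.$$

Suppose also that $F_{\varphi,(\pi,\kappa')}=0$ for all $\kappa'<\kappa$. Clear the monomial denominator of $g$, and treat the variables of the long particles as coefficients. Lemma 2 shows that $g|_\kappa$ is divisible by $\prod(z_a-z_b)^{E(\delta_a,\delta_b)}$, the product being over pairs of short particles. With the bounds at zero, this gives $F_{\varphi,\mathbf m}\in\mathcal H_{\mathbf m}$.

We have therefore ordered the configurations so that the first nonzero $F_{\varphi,\mathbf m}$ lies in $\mathcal H_{\mathbf m}$. These functions determine $\varphi$, and the bound follows. ∎

### 3.3. The lower bound

**Proposition 4.** *Let $(\lambda,\mu)$ be split. Put $\Lambda=\lambda+\mu$ and $r_\alpha=\max\{(\lambda,\alpha),(\mu,\alpha)\}$. Then $V(\Lambda,r)\cong D(\lambda,\mu)$, and equality holds in Proposition 3.*

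*Proof.* The module $D=D(\lambda,\mu)$ is a quotient of $V(\Lambda,r)$. By (1) and Proposition 3, it suffices to prove $\operatorname{ch}_u\widehat D\ge e^\Lambda S(r)$.

Choose $w=w_j$ with $\lambda-\mu\in wP^+$. Put $R_1=R^+\cap wR^+$ and $R_2=R^+\setminus R_1$. Thus $r_\alpha=(\lambda,\alpha)$ on $R_1$, and $r_\alpha=(\mu,\alpha)$ on $R_2$.

Fix a weight $\beta$ and an integer $\ell\ge\max(2,\operatorname{ht}\beta)$. Put $(\mu^1,\dots,\mu^\ell)=(\lambda,\mu,0,\dots,0)$. Since $\mathfrak g[t]$ kills $|0\rangle$, there is a map

$$\widehat D\to\mathbb V^{\otimes\ell},\qquad v\mapsto|\mu^1\rangle\otimes\dots\otimes|\mu^\ell\rangle.$$

We construct functionals by pulling back along this map.

**Correlation functions.** A functional has *type* $\tau=(\tau_1,\dots,\tau_\ell)$ if it is supported on the product of the Fock spaces through the vectors $|\mu^s-\tau_s\rangle$. On $\mathbb V$ we have $f_i(z)^2=0$. So the vertex operator formula gives

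$$F_{\varphi,\mathbf m}=\sum_{(T_a)}c_T\prod_{a<b}(z_a-z_b)^{|T_a\cap T_b|(\delta_a,\delta_b)}\prod_az_a^{-\sum_{s\in T_a}(\mu^s,\delta_a)}\;G(X_1,\dots,X_\ell).\tag{2}$$

The sum is over assignments $T_a\subset\{1,\dots,\ell\}$ with $|T_a|=k_a$ and $\sum_{a:s\in T_a}\delta_a=\tau_s$. The constants $c_T$ are nonzero. The argument $X_s$ is the family of power sums

$$X_s=\Big(\sum_{a:\,s\in T_a}z_a^n\,\delta_a\Big)_{n\ge1}.$$

As $\varphi$ varies, $G$ runs through all polynomials in the coordinates of the $X_s$.

**Triangularity between types.** Define the *preferred assignment* as follows. A long particle gets $T_a=\{1,\dots,k_a\}$. A short particle with root in $R_e$ gets $T_a=\{e\}$. Let $\tau(\mathbf m)$ be the type of this assignment.

Choose linear forms $\phi_s$ such that $\phi_1-\phi_2=w\rho$ and $\min(\phi_1,\phi_2)>\phi_3>\dots>\phi_\ell$ on $R^+$. Give a type $\tau$ the score $\sum_s\phi_s(\tau_s)$. For each $\mathbf m$, the preferred assignment is the unique assignment of maximal score. Order the types by increasing score, breaking ties arbitrarily.

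If $\varphi$ has type $\tau$, then $F_{\varphi,\mathbf m}=0$ whenever $\tau(\mathbf m)<\tau$. If $\tau(\mathbf m)=\tau$, only the preferred assignment contributes to (2).

**Triangularity within a type.** Let $\tau(\mathbf m)=\tau$. For a short particle, put $\bar\delta_a=\pm w^{-1}\delta_a\in R^+$. These roots form a partition $\bar\kappa$ of $w^{-1}(\tau_1-\tau_2)$. The pair $(\tau,\bar\kappa)$ determines $\mathbf m$. For the preferred assignment, with $X_{\ell+1}=0$:

- $w^{-1}(X_1-X_2)$ consists of the power sums $\sum z_a^n\bar\delta_a$ over the short particles;
- $X_2-X_3$ consists of the power sums of the particles with $k_a=2$, plus symmetric polynomials in the short variables;
- $X_k-X_{k+1}$, for $k\ge3$, consists of the power sums of the particles with $k_a=k$.

Apply Lemma 2 to the quiver $\Gamma^j$, and write $E'$ for its function $E$. Take linear combinations of products

$$G=G_1\big(w^{-1}(X_1-X_2)\big)\prod_{k\ge2}G_k(X_k-X_{k+1}),$$

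where $G_1$ vanishes at all partitions preceding $\bar\kappa$. These $G$ vanish at all earlier configurations of type $\tau$. Their values at $\mathbf m$ fill the space

$$\prod_{a<b\text{ short}}(z_a-z_b)^{E'(\bar\delta_a,\bar\delta_b)}\;\mathbb C[z]^{S_{\mathbf m}}.$$

**Exponents.** In the preferred term of (2), the exponent of $z_a$ is $-r_{p_a}$. The total exponent of $z_a-z_b$ is as follows.

- If one of the two particles is long, it is $\min(k_a,k_b)(\delta_a,\delta_b)$.
- If both are short and in the same $R_e$, it is $(\delta_a,\delta_b)+E(\delta_a,\delta_b)$, because $w^{-1}$ preserves Euler forms.
- If both are short and in different $R_e$, exactly one root changes sign. The exponent is then $E'(\bar\delta_a,\bar\delta_b)=[\langle\delta_a,\delta_b\rangle]_++[\langle\delta_b,\delta_a\rangle]_+$.

In every case it equals $B(p_a,p_b)$. So every element of $\mathcal H_{\mathbf m}$ is $F_{\varphi,\mathbf m}$ for some $\varphi$ whose functions vanish at all earlier configurations. This proves the lower bound. ∎

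The case $\lambda=\mu=0$ shows that $S(0)$ is the infinite product in (1). Put $\mathcal N(r)=S(r)/S(0)$.

### 3.4. Fusion products

**Lemma 5.** *The coefficient of each $e^{-\beta}$ in $\mathcal N(r)$ is a Laurent polynomial in $u$. At $u=1$ we have $\mathcal N(r+r')=\mathcal N(r)\mathcal N(r')$.*

*Proof.* Let $\mathbf 1_p$ be the indicator function of a particle $p$. Cancelling the factor $1-u^{m_p}$ and shifting $m_p$ gives

$$\mathcal N(r)-\mathcal N(r-\mathbf 1_p)=u^{B(p,p)/2-r_p}\,e^{-\operatorname{wt}p}\;\mathcal N(r-B(p,\cdot)).$$

The coefficient of $e^{-\beta}$ depends on only finitely many $r_p$, and $\mathcal N(0)=1$. Induction on $\beta$ gives the first claim. At $u=1$, the functions $r\mapsto\mathcal N(r+r')$ and $r\mapsto\mathcal N(r)\mathcal N(r')$ satisfy the same recursion and agree at $r=0$. The same induction shows that they are equal. ∎

**Proposition 6.** *Let $(\lambda^s,\mu^s)$ be any finite family of split pairs. Put $\Lambda=\sum_s(\lambda^s+\mu^s)$ and $r=\sum_sr^s$, where $r^s_\alpha=\max\{(\lambda^s,\alpha),(\mu^s,\alpha)\}$. Then $\operatorname{ch}_uV(\Lambda,r)=e^\Lambda\mathcal N(r)$, and every fusion product of the $D(\lambda^s,\mu^s)$ is isomorphic to $V(\Lambda,r)$.*

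*Proof.* Form the tensor product at distinct points $z_s$. Its generator is killed by $f_\alpha\otimes\prod_s(t-z_s)^{r^s_\alpha}$. The fusion product is the associated graded module, so it is a quotient of $V(\Lambda,r)$.

Put $c=e^{-\Lambda}\operatorname{ch}_uV(\Lambda,r)$. Proposition 4 and Lemma 5 give $c\ge\mathcal N(r)$ at $u=1$. Proposition 3 gives $c\,S(0)\le\mathcal N(r)S(0)$.

Suppose that the coefficients of $e^{-\beta'}$ in $c$ and $\mathcal N(r)$ agree for all $\beta'<\beta$. By the second inequality, the coefficient of $e^{-\beta}$ in $\mathcal N(r)-c$ is a Laurent polynomial with nonnegative coefficients. By the first, its value at $1$ is at most zero. Hence it vanishes. So $c=\mathcal N(r)$, and the surjection onto the fusion product is an isomorphism. ∎

## 4. Proof of Theorem A

It remains to verify the relations of $V(\Lambda,r)$ in $\overline L$. We deduce them from $q$-characters near the extremal weights.

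Let $L=L_\xi(\lambda,\mu)$, and put

$$m_k=Y_{\xi^k+2}^{w_k^{-1}\lambda}\;Y_{\xi^k}^{w_k^{-1}\mu}.$$

With $i=i_k$ and $p=\xi_i^{k-1}$, a direct computation gives

$$m_k=m_{k-1}\,A_{i,p+1}^{-(\mu,\beta_k)}A_{i,p+3}^{-(\lambda,\beta_k)}.\tag{3}$$

We use the following standard facts [FM, C, HL1].

- The monomial $m_k$ is the $\ell$-weight of the extremal weight space of weight $w_k^{-1}\Lambda$.
- Every monomial of $\chi_q(L)$ has the form $n=m_0\prod A_{j,s}^{-a_{j,s}(n)}$, with $0\le a_{j,s}(n)\le a_{j,s}(m_N)$. The upper bound is the lower bound for the twist of $L$ by the Cartan involution.
- For each $i$, $\chi_q(L)$ is a sum of polynomials $\chi^{(i)}(n)$. Here $n$ has no negative powers of the $Y_{i,s}$. The quotient $\chi^{(i)}(n)/n$ is the normalized $q$-character of the corresponding simple $U_q(L\mathfrak{sl}_2)$-module, written in the $A_{i,s}^{-1}$.

Let $\chi_k(L)$ be the sum of those terms $n$ of $\chi_q(L)$ for which $n/m_k$ is a Laurent monomial in the $A_{j,\xi_j^k+1}$. Thus $\chi_0$ is the truncated $q$-character.

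We regard all the $\chi_k(L)$ as elements of $\mathbb Z[P\times P]$. To do this, in the $k$-th set of variables we write

$$[\lambda',\mu']=Y_{\xi^k+2}^{w_k^{-1}\lambda'}Y_{\xi^k}^{w_k^{-1}\mu'}.$$

Formula (3), applied to $(\lambda',\mu')$, describes the passage from one set of variables to the next. Let $\hat y_j^k$ be the element represented by $A_{j,\xi_j^k+1}^{-1}$ in the $k$-th set. For $i=i_k$, put $y_k=\hat y_i^{k-1}=(\hat y_i^k)^{-1}$. Define an automorphism of the fraction field, fixing $y_k$, by

$$\Psi_k[\lambda',\mu']=[\lambda',\mu']\,(1+y_k)^{(\lambda'-\mu',\beta_k)}.$$

**Lemma 7.** $\chi_k(L)=\Psi_k\chi_{k-1}(L)$.

*Proof.* Let $i,p$ be as in (3). Suppose that a summand $\chi^{(i)}(n)$ contributes to $\chi_{k-1}(L)$ or to $\chi_k(L)$. Let $\epsilon_s\ge0$ be the exponent of $Y_{i,s}$ in $n$. Put $a_s=a_{i,s}(n)\ge0$ and $b_s=a_{i,s}(m_N)-a_s\ge0$.

For $j\ne i$, the monomial $A_{j,\xi_j^k+1}$ involves no $Y_{i,s}$ with $s\ne p+2$. By (3), we have $a_{i,s}(m_{k-1})=0$ for $s\ge p+3$, and $a_{i,s}(m_k)=a_{i,s}(m_N)$ for $s\le p+1$. Comparing $n$ with $m_{k-1}$ and with $m_k$ therefore gives

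$$\epsilon_s=-a_{s-1}-a_{s+1}\quad(s\ge p+4),\qquad \epsilon_s=b_{s-1}+b_{s+1}\quad(s\le p).$$

In the first equation all terms must vanish. The lowest monomial of $\chi^{(i)}(n)$ is $n\prod_sA_{i,s+1}^{-\epsilon_s}$, so $\epsilon_s\le b_{s+1}$. The second equation then forces $b_s=0$ for $s\le p-1$.

It follows that $n$ is a term of $\chi_{k-1}(L)$, and that its $i$-part is $Y_{i,p+2}^aY_{i,p}^b$ with $b=b_{p+1}$. Put $x=A_{i,p+1}^{-1}$ and $x'=A_{i,p+3}^{-1}$. The $\mathfrak{sl}_2$ formula is

$$\chi^{(i)}(n)=n\,(1+x'+xx')^{\min(a,b)}(1+x')^{[a-b]_+}(1+x)^{[b-a]_+}.$$

The contribution to $\chi_{k-1}$ is the part without $x'$, namely $n(1+x)^{[b-a]_+}$. The contribution to $\chi_k$ is the part containing $x^b$, namely $nx^bx'^a(1+x'^{-1})^{[a-b]_+}$.

Our identification matches $n$ with $nx^bx'^a$, and matches both $x$ and $x'^{-1}$ with $y_k$. So the two contributions differ by the factor $(1+y_k)^{a-b}$, as required. ∎

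**Lemma 8.** *Suppose that $L$ is prime, and put $\gamma=\lambda-\mu$. Then $(\lambda,\mu)$ is split. For each $l$, with $i=i_l$ and $p=\xi_i^{l-1}$, the multiplicity of $m_{l-1}A_{i,p+1}^{-1}$ in $\chi_q(L)$ is $[-(\gamma,\beta_l)]_+$.*

*Proof.* Consider the seed obtained by mutating at $i_1,\dots,i_k$. We claim that the ring homomorphism $\chi_k=\Psi_k\cdots\Psi_1\chi_0$ sends its $j$-th cluster variable to a monomial of the form $[w_k\omega_j+\nu,\nu]$, and sends its $\hat y_j$ to $\hat y_j^k$. The frozen variables $[\omega_j,\omega_j]$ are fixed by every $\Psi_k$.

For $k=0$ the claim is (F3). Mutation at the sink $i=i_k$ is given by

$$x_ix_i'=(\text{frozen monomial})\,(1+\hat y_i)\prod_{j\sim i}x_j,\qquad \hat y_i'=\hat y_i^{-1},\qquad \hat y_j'=\frac{\hat y_j}{1+\hat y_i^{-1}}\quad(j\sim i).$$

The map $\Psi_k$ multiplies $\chi_{k-1}(x_i)$ by $1+y_k$ and fixes the other $\chi_{k-1}(x_j)$. It sends $\hat y_j^{k-1}$ to $\hat y_j^k(1+y_k^{-1})$ for $j\sim i$, and fixes the remaining $\hat y_j^{k-1}$. This proves the claim by induction.

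There are $N+|I|$ distinct weights $w_k\omega_j$, so these seeds contain all cluster variables. Hence, for some $k$, we have $\chi_k(L)=[\lambda,\mu]$ and $\gamma\in w_kP^+$. In particular $(\lambda,\mu)$ is split.

The required multiplicity is the coefficient of $y_l$ in $\chi_{l-1}(L)/[\lambda,\mu]$. Note that $y_l$ has weight $-\beta_l$.

If $l>k$, Lemma 7 expresses this quotient as a power series in $y_{k+1},\dots,y_{l-1}$. The root $\beta_l$ is not a sum of earlier roots, as one sees by applying $w_{l-1}^{-1}$. So the coefficient is $0$, and in this case $(\gamma,\beta_l)\ge0$.

If $l\le k$, then $\chi_{l-1}(L)=\Psi_l^{-1}\cdots\Psi_k^{-1}[\lambda,\mu]$. The root $\beta_l$ is not a sum of later roots. So the coefficient of $y_l$ is $-(\gamma,\beta_l)$, which is nonnegative. ∎

**Lemma 9.** *In the setting of Theorem A, $f_\alpha t^{r_\alpha}v=0$ in $\overline L$ for every $\alpha\in R^+$.*

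*Proof.* Write $\alpha=\beta_l$, $i=i_l$ and $p=\xi_i^{l-1}$. Twist the prime factors of $L$ by spectral parameters $z_s\in\mathbb C^\times$, and take their tensor product. Let $v_l$ be its extremal vector of weight $w_{l-1}^{-1}\Lambda$. Let $U(z)$ be the span of the vectors $x_{i,n}^-v_l$ with $n\in\mathbb Z$.

The vector $v_l$ generates a quotient of a Weyl module for the $i$-th copy of $U_q(L\mathfrak{sl}_2)$. Suppose that the $z_s$ are distinct. Then the $\ell$-weights of $U(z)$ differ from that of $v_l$ by factors

$$A_{i,z_sq^{p+3}}^{-1}\quad\text{or}\quad A_{i,z_sq^{p+1}}^{-1}.$$

By the Weyl module bound, the first has multiplicity at most $(\lambda^s,\alpha)$. The $q$-characters of the tensor factors involve disjoint sets of variables. So, by Lemma 8, the second has multiplicity at most $[(\mu^s-\lambda^s,\alpha)]_+$. Hence $\dim U(z)\le r_\alpha$. By semicontinuity of rank, this also holds when all $z_s=1$, that is, in $L$.

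Now choose $v_l$ to generate its weight space in the lattice, specialize at $q=1$, and apply $w_{l-1}$. We obtain

$$\dim\,(f_\alpha\otimes\mathbb C[t])v\le r_\alpha\quad\text{in }\overline L.$$

The polynomials $g$ with $(f_\alpha\otimes g)v=0$ form an ideal, by the action of $\mathfrak h[t]$. This ideal contains a power of $t$ and has codimension at most $r_\alpha$. So it contains $t^{r_\alpha}$. ∎

*Proof of Theorem A.* If $L$ is prime, Lemmas 9 and 1 give surjections

$$V(\Lambda,r)\twoheadrightarrow\overline L\twoheadrightarrow D(\lambda,\mu).$$

Their composite is an isomorphism by Lemma 8 and Proposition 4. This proves part 2. For general $L$, Proposition 6 now gives

$$\dim V(\Lambda,r)=\prod_s\dim D(\lambda^s,\mu^s)=\dim L.$$

So the surjection of Lemma 9 is an isomorphism. Parts 3 and 4 follow from Proposition 6. ∎

**Remark.** The introduction of [CDM] suggests that the remaining primes of type $D$ have flags by level two Demazure modules. This fails in $D_5$. Take the bipartite quiver with sinks $1,3$, and the prime with $\lambda=2\omega_2+\omega_4+\omega_5$ and $\mu=\omega_1+2\omega_3$. Restricting a flag to the weights $\Lambda-\mathbb N\alpha_2-\mathbb N\alpha_3$ would give a level two flag of the $\mathfrak{sl}_3[t]$-module $D(2\omega_1,2\omega_2)$. By Proposition 6, its character is the square of the adjoint character. In terms of level two Demazure characters $d_\kappa$, this square is $d_{2\omega_1+2\omega_2}+d_{3\omega_1}+d_{3\omega_2}-d_{\omega_1+\omega_2}$, which has a negative coefficient.

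## 5. Proof of Theorem B

### 5.1. Root combinatorics

Call the trivalent node the *centre*. If a positive root involves the centre, its coefficients weakly decrease along each arm, moving away from the centre. Otherwise it is supported on one arm and has coefficients at most $1$.

We treat both parts of the theorem together, using sets $\Omega\subset P^+$ and $\Theta\subset R^+$.

For part 2, and in type $A$, let $\Omega=\{\omega_i:i\in I\}$ and $\Theta=\{\sigma\}$.

For part 1 in types $D$ and $E$, let $\Theta=\{\theta_1,\theta_2\}$. Order each of the arms $J_1\setminus J_2$ and $J_2\setminus J_1$ outwards, and append a last element $\varnothing$ with $\omega_\varnothing=0$. Each $\lambda^s$ is either $\omega_i$ with $i\in J_1\cap J_2$, or $\omega_i+\omega_j$ with $(i,j)$ in the product of these two ordered sets. The pairs that occur form a chain. Extend it to a maximal chain. Let $\Omega$ consist of the $\omega_i$ with $i\in J_1\cap J_2$, together with the nonzero weights $\omega_i+\omega_j$ of this maximal chain.

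In this section put $r_\alpha=\max_{\mu\in\Omega}(\mu,\alpha)$. Then $r_\alpha\ge1$ for all $\alpha\in R^+$, and $r_\alpha=1$ if $\alpha\le\theta$ for some $\theta\in\Theta$.

**Lemma 10.** *One can enumerate $\Omega=\{\mu^1,\dots,\mu^\ell\}$ so that $(\mu^{s'}-\mu^s,\alpha)\ge-1$ for all $s<s'$ and all $\alpha\in R^+$.*

*Proof.* For two members of the chain, the inequality holds if the one nearer the centre comes later. In type $A$, any order works.

In type $D_n$, list the spin weights first, then $\omega_1,\dots,\omega_{n-2}$, and then the sums in order of approach to the centre. Omit the weights that are not in $\Omega$. Every sum involves a spin weight. A root with coefficient $2$ at $i$ has coefficient $2$ at $i,\dots,n-2$ and coefficient $1$ at both spin nodes. The inequalities follow.

Types $E_6$ and $E_7$ follow from $E_8$ by restriction. In $E_8$, label the long path $1,\dots,7$, with centre $3$, and label the remaining node $0$. Use coordinates $(b;x_1,\dots,x_8)$ with $\sum x_s=3b$, and put $x_A=\sum_{s\in A}x_s$. As linear forms,

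$$\omega_0=b,\qquad\omega_p=\min(p,3)\,b-x_{\{1,\dots,p\}}.$$

Up to permuting the $x_s$, the positive roots are

$$(0;-1,1,0^6),\quad(1;1^3,0^5),\quad(2;1^6,0^2),\quad(3;2,1^7),$$

where in the first case $-1$ precedes $1$. Therefore the forms

$$x_A\ \ (A\ne\emptyset),\qquad b-x_A\ \ (|A|\le2),\qquad x_A-b\ \ (|A|\ge3)\tag{4}$$

are at least $-1$ on $R^+$. They are positive at the point $y=(8;3^8)$. Order $\Omega$ by value at $y$, putting fundamental weights first in case of a tie. The values of $\omega_0,\dots,\omega_7$ at $y$ are $8,5,10,15,12,9,6,3$. So the chain is ordered correctly.

Every nonzero form $cb-x_A$ with $0\le c\le3$ is, up to sign, one of the forms (4). Up to sign, this includes every difference of two fundamental weights. It also includes every $\omega_i+\omega_j-\omega_3$ with $i,j$ on different arms. So all these pairs are ordered correctly.

It remains to consider $\omega_i+\omega_j-\omega_k$ with $i,j,k$ on three different arms. This form is nonnegative at $y$, so $\omega_k$ comes first. The form is at least $-1$ on roots that avoid the centre. On the other roots, monotonicity along the arms reduces us to the three forms

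$$\omega_1+\omega_7-\omega_0=x_8-x_1,\qquad \omega_0+\omega_1-\omega_4=x_{\{2,3,4\}}-b,\qquad \omega_0+\omega_7-\omega_2=x_{\{1,2,8\}}-b.$$

Each is at least $-1$ on $R^+$. ∎

Write $\alpha-c$ for the affine root $\mu\mapsto(\mu,\alpha)-c$. We call $\alpha$ its *gradient*.

**Lemma 11.** *Let $\alpha\in R^+$ and $c\ge1$. Then $\alpha-c$ is a sum, with repetitions, of affine roots $\pm\alpha_i$ and $\theta-1$ $(\theta\in\Theta)$, no two of which have strictly opposite signs at a point of $\Omega$.*

*Proof.* Write $\alpha=\sum a_i\alpha_i$. If $\Theta=\{\sigma\}$, use

$$\alpha-c=\sum_i(a_i-c)\alpha_i+c(\sigma-1).$$

Otherwise we choose integers $c_1,c_2\ge0$ with sum $c$, and write

$$\alpha-c=\sum_id_i\alpha_i+c_1(\theta_1-1)+c_2(\theta_2-1).\tag{5}$$

If $\alpha$ is supported in $J_e$, take $c_e=c$. All terms of (5) are then nonpositive on $\Omega$.

If not, $\alpha$ involves the centre. Put $a_\varnothing=0$. As $(i,j)$ runs through our chain, the pairs $(a_i,a_j)$ form a chain in $\mathbb N^2$. Extend it to an infinite monotone lattice path from the origin, and let $(c_1,c_2)$ be the point of this path with sum $c$.

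At $\omega_i$ with $i\in J_1\cap J_2$, at most one term of (5) is nonzero. At $\omega_i+\omega_j$, at most two terms are nonzero, and their values are $a_i-c_1$ and $a_j-c_2$. These do not have opposite signs, because $(a_i,a_j)$ and $(c_1,c_2)$ are comparable. ∎

Since $(\alpha,\alpha)>0$, every such decomposition has the following property:

$$\text{some summand has a gradient }\delta\text{ with }(\alpha,\delta)>0.\tag{6}$$

Fix arbitrary integers $d_1,\dots,d_\ell\ge0$, and put $\lambda=\sum d_s\mu^s$. Let $D$ be the generalized Demazure module in which $\mu^s$ occurs $d_s$ times. Put

$$M=W(\lambda)/\langle f_\theta t\,v:\theta\in\Theta\rangle.$$

Since $r_\theta=1$, there is a surjection $M\to D$. We will prove that it is an isomorphism.

**Lemma 12.** *In $M$ we have $f_\alpha t^{r_\alpha}v=0$ for all $\alpha\in R^+$.*

*Proof.* Attach the vector $f_\delta t^c$ to the affine root $\delta-c$, where $f_{-\delta}=e_\delta$. Decompose $\alpha-r_\alpha$ by Lemma 11. This function is nonpositive on $\Omega$, so no summand $+\alpha_i$ occurs. The vectors attached to the summands are therefore of the form $e_i$ or $f_\theta t$, and they kill $v$.

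We show that the vector of any real affine root $\delta-c$ that is a sum of such summands kills $v$. Use induction on the number of summands, and choose a summand as in (6). If its gradient is $\delta$, apply $\mathfrak h[t]$. Otherwise, subtracting it leaves a real affine root with fewer summands, and we take a bracket. ∎

### 5.2. Galleries

Let $C_0$ be the alcove on which $-1<\alpha<0$ for all $\alpha\in R^+$. Let $\mathcal B$ be the corresponding Borel subgroup of the affine Kac–Moody group. Its Lie algebra contains $\mathfrak n^-\oplus t\mathfrak g[t]$. Let $\mathcal P_j$ be the minimal parabolic subgroups.

A *marked gallery* is a gallery of alcoves $C_0,\dots,C_n$ of some type $(j_1,\dots,j_n)$, together with indices $n_1\le\dots\le n_\ell\le n$ and points $\kappa^s\in P\cap\overline{C_{n_s}}$. Write $\kappa^s=s_{j_1}\cdots s_{j_{n_s}}\nu^s$ with $\nu^s\in\overline{C_0}$. Then $|\nu^s\rangle$ is a $\mathcal B$-highest vector. Call its affine weight $\varpi_s$. We have a Bott–Samelson variety and a morphism

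$$Z=\mathcal P_{j_1}\times^{\mathcal B}\dots\times^{\mathcal B}\mathcal P_{j_n}/\mathcal B\ \xrightarrow{\ \pi\ }\ \mathbb P(\mathbb V)^\ell,\qquad [p_1,\dots,p_n]\mapsto\big(p_1\cdots p_{n_s}|\nu^s\rangle\big)_s.$$

Put $\mathcal L=\mathcal O(d_1,\dots,d_\ell)$. We use the Borel–Weil theorem and character formula of Lakshmibai, Littelmann and Magyar [LLM]; see [N2, Gr] for the affine setting. They state that $H^0(Z,\pi^*\mathcal L)^*$ is the span of the vectors $\bigotimes_s(p_1\cdots p_{n_s}|\nu^s\rangle)^{\otimes d_s}$, and that its character is

$$\mathcal D_{j_1}\cdots\mathcal D_{j_{n_1}}\Big(e^{d_1\varpi_1}\,\mathcal D_{j_{n_1+1}}\cdots\mathcal D_{j_{n_2}}\big(e^{d_2\varpi_2}\cdots\big)\Big),\tag{7}$$

where the $\mathcal D_j$ are the Demazure operators.

For a wall, consider the signs of its equation on $C_0,\kappa^1,\dots,\kappa^\ell$, ignoring zeros. Call the number of sign changes its number of *forced crossings*.

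Call a marked gallery *greedy* if $n=n_\ell$ and each segment is a shortest gallery from $C_{n_{s-1}}$ to an alcove with $\kappa^s$ in its closure. Here $n_0=0$. Such a segment crosses exactly the walls that strictly separate $C_{n_{s-1}}$ from $\kappa^s$. So a greedy gallery makes only forced crossings.

**Lemma 13.** *If a marked gallery crosses some wall more often than is forced, then $\dim\pi(Z)<n$.*

*Proof.* Suppose that $\dim\pi(Z)=n$. The image depends only on the product of the sets $\mathcal P_j$ along each segment. Hence every segment is reduced, since otherwise a shorter word would give the same image.

Write the first segment as $w'w''$, where $w''$ fixes $\nu^1$ and $w'$ is a minimal coset representative. The parabolic subgroups occurring in $w''$ fix the line through $|\nu^1\rangle$. So we can move $w''$ into the second segment without changing the image, the total length or the marked points.

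Repeat this for each segment in turn. By the dimension assumption, all segments remain reduced, and no letters are left after the last mark. We obtain a greedy gallery of length $n$ with the same marked points. Thus $n$ is the total number of forced crossings, contrary to the hypothesis. ∎

### 5.3. The boundary has codimension at least two

Take a greedy gallery for the points $\mu^1,\dots,\mu^\ell$ of Lemma 10. By that lemma, it crosses each wall at most once. The walls it crosses are $\alpha=c$ with $\alpha\in R^+$ and $0\le c<r_\alpha$. So its word is reduced, and $n=\sum_\alpha r_\alpha$.

For each crossed wall $H$, let $Z_H\subset Z$ be the divisor obtained by deleting the corresponding letter. The complement of these divisors is a dense $\mathcal B$-orbit. It maps onto $\mathcal Bx$, where $x=(|\mu^s\rangle)_s$. Hence

$$H^0(Z,\pi^*\mathcal L)^*=D.\tag{8}$$

Let $G$ be the simply connected group of $\mathfrak g$, and put $O=G[[t]]x$ and $X=\pi(Z)$. The stabilizer $\Sigma$ of $x$ in $G[[t]]$ has Lie algebra

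$$\mathfrak b^+[[t]]\oplus\bigoplus_{\alpha\in R^+}f_\alpha t^{r_\alpha}\mathbb C[[t]].\tag{9}$$

The group $\Sigma$ is an extension of a Borel subgroup of $G$ by a pro-unipotent group, so it is connected. Both $O$ and $\mathcal Bx$ have dimension $n$. Thus $O$ is open and dense in $X$.

**Proposition 14.** *$X\setminus O$ has codimension at least two in $X$.*

*Proof.* The set $X\setminus O$ is covered by the $\pi(Z_H)$. Let $H$ be the wall of $\zeta=\alpha-c$. The divisor $Z_H$ is the Bott–Samelson variety of the gallery folded at $H$, which has length $n-1$. Its marked points are

$$\kappa^s=\mu^s\ \text{ if }\zeta(\mu^s)\le0,\qquad\kappa^s=s_\zeta\mu^s\ \text{ if }\zeta(\mu^s)\ge0.$$

If $c=0$, then $\pi(Z_H)$ contains the point $s_\alpha x\in O$. It is irreducible of dimension at most $n-1$, so $\dim(\pi(Z_H)\setminus O)\le n-2$.

Now let $c\ge1$. Then $r_\alpha\ge2$, so $\alpha$ is not simple, and $\alpha\not\le\theta$ for all $\theta\in\Theta$. Decompose $\zeta$ by Lemma 11, and choose a summand $\eta$ as in (6). Its gradient is different from $\alpha$, so it pairs to $1$ with $\alpha$. Hence $\eta'=\zeta-\eta$ is an affine root, and

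$$s_\zeta\eta=-\eta',\qquad s_\zeta\eta'=-\eta.$$

The reflection $s_\zeta$ exchanges the walls of $\eta$ and $\eta'$. So the original and folded galleries cross this pair of walls the same total number of times.

By Lemma 11, $\eta$ and $\eta'$ do not have opposite signs at any $\mu^s$. Therefore both are nonpositive at every $\kappa^s$. Also, $\zeta$ is positive at some $\mu^s$. There are two cases.

- Suppose that $\eta=\alpha_i$ or $\eta=\theta-1$. Then $\eta$ and $\eta'$ are both negative on $C_0$; in the second case this uses $\alpha-\theta\in R^+$. So the folded gallery has no forced crossing of either wall. The original gallery reaches a point where $\eta+\eta'>0$, so it crosses at least one of them.
- Suppose that $\eta=-\alpha_i$. Then $\eta>0>\eta'$ on $C_0$. So the folded gallery has at most one forced crossing of the pair. The original gallery crosses the wall of $\eta$, because $r_{\alpha_i}=1$. It also crosses the wall of $\eta'=\zeta+\alpha_i$, because this function is positive at some $\mu^s$.

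In both cases Lemma 13 gives $\dim\pi(Z_H)\le n-2$. ∎

*Proof of Theorem B.* The finite-dimensional graded module $M$ integrates to $G[[t]]$. By Lemma 12 and (9), its generator is an eigenvector of the connected group $\Sigma$. Its character is that of $\bigotimes_s|\mu^s\rangle^{\otimes d_s}$. So matrix coefficients give an injection $M^*\to H^0(O,\mathcal L)$.

By Proposition 14, sections on $O$ extend to the normalization of $X$. They then pull back injectively to the smooth variety $Z$. By (8),

$$\dim M\le\dim H^0(O,\mathcal L)\le\dim H^0(Z,\pi^*\mathcal L)=\dim D.$$

Thus $M\cong D$, with character (7). This proves part 2 and the second isomorphism in part 1.

Finally, let $L=L(m^\pm)$. For the type $A$ subalgebra attached to $J_e$, the highest vector of $L$ generates an evaluation module [CP1]. So the weight $\lambda-\theta_e$ has the same multiplicity in $L$ as in the simple $\mathfrak g$-module of highest weight $\lambda$. That simple module is a quotient of $\overline L$ on which $t\mathfrak g[t]$ acts by zero. Hence $f_{\theta_e}t\,v=0$ in $\overline L$. Together with Lemma 1, this gives surjections

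$$M\twoheadrightarrow\overline L\twoheadrightarrow D.$$

Their composite is an isomorphism, so both are. ∎
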